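\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}\newcommand{\G}{\Gamma}
\newcommand{\fm}{\mathfrak m}\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fP}{\mathfrak P}
\newcommand{\bs}{\backslash}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ende}{\hfill$\Box$\par\medskip}
\begin{document}
\title{The modular universe has finitely many gems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

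The Segre cubic, the Igusa quartic and the Burkhardt quartic are Satake
compactifications of arithmetic quotients, and each is given by a single
equation in $\PP^4$. They are the point of departure of Hunt's paper
\cite{H}. Hunt notes that the groups in such examples have torsion, and asks
whether torsion corresponds in general to hypersurface or complete
intersection singularities of the compactification. This raises a global and
a local problem.
\begin{itemize}
\item How many modular varieties have equations as simple as these?
\item When can the singularities at the boundary be mild?
\end{itemize}
We treat both for irreducible arithmetic groups $\G$ acting on bounded
symmetric domains $D$. Let $n=\dim D$, and let $X$ be the Baily-Borel
compactification of $\G\bs D$. In the first two theorems the domain, its
dimension, the field of definition and the level all vary, and compact
quotients are included.

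\begin{theorem}[Theorem \ref{rings}]\label{A}
For any constant $C$, only finitely many pairs $(D,\G)$ have a ring of
automorphic forms of integral weights with at most $Cn$ generators. Only
finitely many have such a ring which is a complete intersection.
\end{theorem}

\begin{theorem}[Theorem \ref{ci}]\label{B}
Consider the pairs $(D,\G)$ with $n\geq3$, where $\G$ is required to be a
congruence group if $D$ is a product of balls. For only finitely many of them
is $X$ isomorphic to a complete intersection in a projective space.
\end{theorem}

In particular only finitely many Shimura varieties of dimension at least
three are hypersurfaces. As for the local problem, from dimension four on
mild singularities do require torsion. In large dimension, however, no amount
of torsion produces them.

\begin{theorem}[Proposition \ref{torsion} and Theorem \ref{cm}]\label{C}
Suppose that $\G\bs D$ is not compact.
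\begin{itemize}
\item[i)] If $n\geq4$ and $\G$ is torsion free, then $X$ is not a local
complete intersection at any boundary point.
\item[ii)] If $n\geq200$, then $X$ is not Cohen-Macaulay, and neither is any
ring of automorphic forms for $\G$.
\end{itemize}
\end{theorem}

Let us compare this with what was known. For rational orthogonal groups of
signature $(n,2)$, a {\em free} algebra of automorphic forms requires
$n\leq10$ by Vinberg and Shvartsman \cite{VS}, and Li and Wang \cite{LW}
recently proved that there are finitely many such algebras. The proof in
\cite{LW} uses the reflective Jacobian of a set of free generators. Theorem
\ref{A} allows relations, and all domains. A one-dimensional predecessor of
Theorem \ref{B} is the finiteness of smooth plane modular curves \cite{AAL}.
Whether rings of automorphic forms are Cohen-Macaulay is a question of Eichler
\cite{E}. Negative answers were given by Freitag \cite{Fr} for Hilbert
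modular groups and by Tsuyumine \cite{T}, notably for Siegel modular groups.
The main new cases in Theorem \ref{C} ii) are balls and domains of type
$\bf IV$ with arbitrary torsion. There the obstruction at a given cusp may
well vanish, so the cusp has to be chosen. We choose one which involves the
Leech lattice.

Part I rests on an inequality between the volume and the number of
generators. Its proof adapts the multiplicity bounds of Huneke and Watanabe
\cite{HW} (see also \cite{Pa}) to a cone which is not log canonical at its
vertex. Fractional weights are controlled by the spectral gap, as in
Abramovich's gonality bound \cite{Ab}. Part II is independent of Part I. We do
not determine the finite lists in Theorems \ref{A} and \ref{B}, and we do not
expect the number 200 to be optimal.

\begin{center}{\bf Arithmetic quotients}\end{center}

Let $k$ be a totally real field of degree $d$, and $G$ a simply connected,
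absolutely almost simple $k$-group of absolute rank $r$. Let $S$ be the set of
real places where $G_v=G(k_v)$ is not compact. We assume that $s=|S|\geq1$ and
that each $G_v$, $v\in S$, has a hermitian symmetric space $D_v$, of dimension
$n_v$. Put $D=\prod D_v$. An {\em arithmetic group} is a subgroup
$\G\subset\prod\Aut(D_v)$ commensurable with the image of $G(\cO_k)$. It is a
{\em congruence group} if it contains the image of a congruence subgroup.
Pairs $(D,\G)$ are counted up to isomorphism, and the disc counts as a ball.

The compact duals $\check D_v$ all have the same Fano index $p$, the dual
Coxeter number of $G$, and $p\leq n+1$. Let $\lambda$ be the ample $\Q$-line
bundle of weight one on $X$. Then
\begin{equation}\label{lc}
K_X+\Delta\sim_\Q p\lambda,\qquad (X,\Delta)\ \text{is log canonical}
\end{equation}
(\cite{M}, \cite[Theorem 3.4]{Al}). Here $\Delta=\sum(1-1/e_i)\Delta_i$ is the
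branch divisor, which for $n=1$ includes the cusps with $e_i=\infty$. By
proportionality \cite{M},
\begin{equation}\label{prop}
\lambda^n=\deg(\check D)\,\nu(\G),\qquad
\nu(\G)=\vol(\G\bs D)/\vol(\check D),
\end{equation}
the degree being taken with respect to $-K_{\check D}/p$.

A {\em ring of automorphic forms} is a ring
$$R=\bigoplus_{m\geq0}H^0(X,\lfloor mH\rfloor),\qquad
H\sim_\Q\delta\lambda,\quad\delta>0,$$
where $H$ is a $\Q$-divisor whose pullback to $D$ is integral. Elements of
degree $m$ have {\em weight} $m\delta$. This covers the classical rings, with
or without characters or multiplier systems, and their Veronese subrings. The
weights are integral if $\delta\in\Z$.

\tableofcontents

\part{Equations of modular varieties}

\section{Volume and the number of generators}

Let $R$ be a ring of automorphic forms, with irrelevant ideal $\fm$. Let $N$
be the minimal number of homogeneous generators, let $w$ be the smallest of
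their weights, and put $a=\lceil p/w\rceil$.

\begin{theorem}\label{noether}
We have
$$w^n\lambda^n\leq\binom{N+a}{N-n-1}.$$
If $R$ is a complete intersection, then moreover $N\leq2n+2+a$.
\end{theorem}

For the Igusa quartic, where $N=5$, $w=2$ and $p=3$, the inequality reads
$4\leq7$.

\subsection{The vertex of the cone}

We use the following vanishing theorem \cite[Theorem 6.3]{Fu}. Let
$f:\tilde Y\to Y'$ and $\sigma:Y'\to Y$ be projective morphisms, with
$\tilde Y$ smooth. Let $\Theta'$ be a simple normal crossings $\Q$-divisor
with coefficients in $[0,1]$. If $M$ is a Cartier divisor and
$M-K_{\tilde Y}-\Theta'$ is $\Q$-linearly equivalent to the pullback of a
$\sigma$-ample divisor, then $R^i\sigma_*(f_*\cO(M))=0$ for $i>0$.

\begin{lemma}\label{skoda}
Let $\fq\subset R_\fm$ be generated by $n+1$ general linear combinations of
the generators of $R$. Then $\fm^{n+2+a}\subset\fq$.
\end{lemma}

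\pf Put $Y=\operatorname{Spec}R$ and
$\hat Y=\operatorname{Spec}_X\bigoplus_{m\geq0}\cO(\lfloor mH\rfloor)$. The
map $\hat Y\to Y$ contracts the zero section $E$ to the vertex and is an
isomorphism elsewhere. The pullback of $H$ to $\hat Y$ is $\Q$-linearly
equivalent to $-E$.

Choose $e$ such that $eH$ is Cartier. Then $\hat Y/\mu_e$ is a line bundle
over $X$. Together with its zero section and the inverse image of $\Delta$ it
is log canonical, and its log canonical class is the pullback of $K_X+\Delta$.
In codimension one, $\hat Y\to\hat Y/\mu_e$ ramifies only along $E$ and over
the $\Delta_i$. The order over $\Delta_i$ is the denominator $q_i\leq e_i$ of
the coefficient of $\Delta_i$ in $H$. So we obtain a log canonical pair
$(\hat Y,E+\hat\Delta)$, where $\hat\Delta$ has coefficients
$1-q_i/e_i\geq0$, and by (\ref{lc})
$$K_{\hat Y}+E+\hat\Delta\sim_\Q-(p/\delta)E.$$

Let $\sigma:Y'\to Y$ be the normalized blow up of $\fm$, with
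$\cO(1)=\fm\cO_{Y'}$. Take a common log resolution, $\mu:\tilde Y\to\hat Y$
and $f:\tilde Y\to Y'$, and define $\Theta$ by
$$K_{\tilde Y}+\Theta=\mu^*(K_{\hat Y}+E+\hat\Delta)+(p/\delta)\mu^*E
\ \sim_\Q\ 0.$$
Write $\Theta=Z+\Theta'$, where $Z$ is obtained by replacing each non-zero
coefficient $b$ of $\Theta$ by $\lceil b\rceil-1$. Then $\Theta'$ has
coefficients in $[0,1]$, and $Z$ is exceptional over $Y$. Hence
$J=H^0(\tilde Y,\cO(-Z))$ is an ideal of $R$.

Let $x\in R$ be homogeneous of weight at least $p$. Its divisor on $\tilde Y$
is at least $(p/\delta)\mu^*E$. By log canonicity its order along a component
of $\Theta$ is therefore at least $b-1$, and, being an integer, at least
$\lceil b\rceil-1$. So $x\in J$. Consequently $\fm^a\subset J$.

Put $\cJ=f_*\cO(-Z)$. Since $-Z\sim_\Q K_{\tilde Y}+\Theta'$, the vanishing
theorem gives
\begin{equation}\label{van}
H^i(Y',\cJ(j))=0\qquad(i>0,\ j>0).
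\end{equation}
Now localize at $\fm$. The closed fibre of $\sigma$ has dimension $n$, so the
$n+1$ generators of $\fq$ generate $\cO(1)$. Their Koszul complex is locally
split, and yields an exact sequence
$$0\to\cJ(1)\to\cJ(2)^{n+1}\to\cdots\to\cJ(n+1)^{n+1}\to\cJ(n+2)\to0.$$
By (\ref{van}) the last map is surjective on sections. Thus
$$\fm^{n+2+a}\subset\fm^{n+2}J\subset H^0(\cJ(n+2))
=\fq\,H^0(\cJ(n+1))\subset\fq.$$
\ende

\subsection{Proof of Theorem \ref{noether}}

The ring $R_\fm/\fq$ is generated by $t=N-n-1$ elements. By the lemma it is
spanned by their monomials of degree at most $n+1+a$. So the multiplicity of
the vertex satisfies
$$e(\fm)\leq e(\fq)\leq\dim_\C R_\fm/\fq\leq\binom{N+a}{t}.$$
On the other hand, the elements of $\fm^j$ involve only weights $\geq jw$.
Hence
$$\dim R/\fm^j\geq\sum_{m<jw/\delta}\dim R_m\sim
\frac{\delta^n\lambda^n}{(n+1)!}\left(\frac{jw}{\delta}\right)^{n+1}
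\qquad(j\to\infty).$$
As $\delta\leq w$, this gives $e(\fm)\geq w^n\lambda^n$.

If $R$ is a complete intersection, then
$R_\fm/\fq=\C[[y_1,\ldots,y_t]]/(f_1,\ldots,f_t)$, where the $f_i$ have order
at least two. Write $f_i=\sum f_{ij}y_j$. The determinant of $(f_{ij})$
generates the socle, so it is non-zero, and it lies in $\fm^t$. The lemma gives
$t\leq n+1+a$. \ende

\section{Finiteness for rings of automorphic forms}

\subsection{Growth of the volume}

Finiteness for bounded covolume is not enough here, since Theorem
\ref{noether} only gives a bound which is exponential in $n$.

\begin{proposition}\label{volume}
For each $A>0$ only finitely many pairs $(D,\G)$ satisfy $\lambda^n\leq A^n$.
\end{proposition}

\pf The intersection $\G^0$ of $\G$ with the identity component of $\Aut(D)$
has index at most $2^s$ in $\G$, and finite index in its own normalizer. For
fixed $D$ there are finitely many classes of arithmetic $\G^0$ of bounded
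covolume \cite{Bo,BP}. So it suffices to show that
$(\lambda^n)^{1/n}\to\infty$ as $n\to\infty$. We use (\ref{prop}) and the
inequalities
$$s\leq d,\qquad n\leq sr^2,\qquad\deg\check D\geq s!.$$

For $r\geq2$ we use the estimates of Borel and Prasad in the form given in
\cite[2.8 and the proof of 3.3]{Be}. Let $m_1,\ldots,m_r$ be the exponents of
$G$, and put
$$\beta=(r+1)^{-3}\prod_{i=1}^r\frac{m_i!}{(2\pi)^{m_i+1}}.$$
Normalize Haar measure by giving the compact form volume one. Then the covolume
of $\G^0$ is bounded below by a positive constant depending only on $r$, and
for $r>4$ it is at least $\frac12 10^{-4}\beta^d$. In passing to $\nu(\G)$ we
lose at most a factor $(2r+2)^s$, which accounts for the centre and for
$[\G:\G^0]$.

If $r\to\infty$, then $\log\beta/r^2\to\infty$ by Stirling's formula. Since
$n\leq sr^2\leq dr^2$, it follows that $\nu(\G)^{1/n}\to\infty$.

If $r$ is fixed and $n\to\infty$, then $s\to\infty$. It is then enough to know
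that $\nu(\G)\geq c^s$ for some $c=c(r)>0$, because
$(s!\,c^s)^{1/(sr^2)}\to\infty$. For $r\geq2$ we have just seen this.

For $r=1$ the group comes from a quaternion algebra $B$ over $k$. By Borel's
formula \cite{Bo,CF}, the least covolume in its commensurability class in
$PGL_2(\R)^s$ is
$$(4\pi)^s\,\frac{2\,|{\rm disc}\,k|^{3/2}\zeta_k(2)}{(4\pi^2)^d\,[k_B:k]}
\prod_{\mathfrak p}\frac{N\mathfrak p-1}2 .$$
Here $\mathfrak p$ runs over the finite primes ramified in $B$. The field $k_B$
is the largest elementary abelian 2-extension of $k$ in which these primes
split and which is unramified outside the real places ramified in $B$. Choose
$B'$ by ramifying $B$ at further real places, until one or two split ones
remain. Then $k_{B'}\supset k_B$. So the displayed quantity, without its factor
$(4\pi)^s$, is at least the corresponding one for $B'$. The latter has an
absolute positive lower bound, by the Kazhdan-Margulis theorem for $PGL_2(\R)$
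and $PGL_2(\R)^2$. \ende

\subsection{The finiteness theorem}

\begin{theorem}\label{rings}
Fix $C,\varepsilon>0$. Only finitely many pairs $(D,\G)$ have a ring of
automorphic forms whose generators have weight $\geq\varepsilon$, and which
either has at most $Cn$ generators or is a complete intersection.
\end{theorem}

\pf We have $a\leq(n+1)/\varepsilon+1$. By Theorem \ref{noether},
$N\leq\max(Cn,2n+2+a)$ in both cases, and
$\lambda^n\leq\varepsilon^{-n}2^{N+a}$. This is at most $A^n$ for some
$A=A(C,\varepsilon)$, and Proposition \ref{volume} applies. \ende

For balls and for domains of type $\bf IV$ the number of generators grows much
faster than linearly.

\begin{corollary}
A ring of automorphic forms of integral weights needs at least
$n^{(1/4-o(1))n}$ generators if $D$ is the $n$-ball, and at least
$n^{(1/8-o(1))n}$ if $D$ is of type $\bf IV_n$, uniformly in $\G$.
\end{corollary}

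\pf Here $w\geq1$ and $a\leq n+1$, so $\lambda^n\leq(N+n+1)^{2n+2}$. In the two
cases $\log\beta$ is asymptotic to $\frac12n^2\log n$ and to
$\frac14n^2\log n$. \ende

\section{Complete intersections in projective space}

The coordinates of an abstract projective embedding of $X$ may be forms of
fractional weight. To apply Theorem \ref{rings} we must bound this weight from
below. In this section we fix $v\in S$ and assume:
\begin{equation}\label{star}
\text{$\G$ is a congruence group, or $D_v$ is not a ball.}
\end{equation}

\subsection{The spectral gap}

The highest restricted root of $G_v$ defines a subgroup $SL_2(\R)$, whose orbit
through the base point is a disc lying on a line of $\check D_v$. We scale the
metric of $D_v$ so that this disc has curvature $-1$. Let $\nabla_v$ be the
gradient along $D_v$.

\begin{lemma}\label{gap}
Let $u$ be a smooth square integrable function on $\G\bs D$ with mean zero.
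Then $\|\nabla_vu\|^2\geq\frac3{16}n_v\|u\|^2$.
\end{lemma}

\pf Pass to a subgroup $\G'\subset G(k)$ of finite index, congruence if $\G$
is, and view $u$ as a vector in $L^2(\G'\bs\prod_{v'\in S} G_{v'})$. Let
$a_t\in SL_2(\R)$ translate the base point by the distance $t$. Then for every
$\eta>0$
\begin{equation}\label{decay}
\langle a_tu,u\rangle=O(e^{-(1/4-\eta)t}).
\end{equation}
If $G_v$ has real rank at least two, this holds even with $1/2$ in place of
$1/4$, by Oh's bound for unitary representations without invariant vectors
\cite[Theorem 1.1]{Oh}. For congruence groups it is the automorphic bound of
\cite[Theorem 1.11]{GMO}, which rests on the work of Gelbart-Jacquet,
Burger-Sarnak and Clozel. (Any absolute positive exponent would suffice for
Theorem \ref{ci}.)

Restrict the representation to $SL_2(\R)$. As $u$ is fixed by $SO(2)$, the
function $\langle a_tu,u\rangle$ is an integral of spherical functions against
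a positive measure. The tempered ones are $O((1+t)e^{-t/2})$. The one with
Laplace eigenvalue $\theta(1-\theta)$, $0\leq\theta<1/2$, is at least
$e^{-\theta t}$. By (\ref{decay}) the measure is therefore supported on
eigenvalues $\geq3/16$. This means that
$\|\xi_1u\|^2+\|\xi_2u\|^2\geq\frac3{16}\|u\|^2$ for an orthonormal basis
$\xi_1,\xi_2$ of the tangent plane of the disc.

The isotropy representation of $D_v$ is irreducible, so $\|\xi u\|$ is the same
for all unit tangent vectors $\xi$. Summing over an orthonormal basis proves
the lemma. \ende

\subsection{The weight of an embedding}

\begin{proposition}\label{weight}
If $X\subset\PP^m$ and $\cO_X(1)\sim_\Q w\lambda$, then $w\geq3/32$.
\end{proposition}

\pf We use the test functions of Bourguignon, Li and Yau \cite{BLY}. We may
assume that $X$ spans $\PP^m$. The invariant probability measure on $\G\bs D$
then gives measure zero to each hyperplane. By \cite{BLY} we can therefore
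choose homogeneous coordinates $z$ such that the matrix
$$T=\frac{zz^*}{|z|^2}-\frac1{m+1}\,{\rm Id}$$
has mean zero. Pointwise we have
$$|T|^2=\frac m{m+1}\geq\frac12,\qquad
|\nabla_vT|^2=\nabla_v^2\log|z|^2,$$
where $\nabla_v^2$ is the Laplacian along $D_v$ and $z$ is a local holomorphic
lift.

Let $\omega_{v'}$ be the invariant K\"ahler form of $D_{v'}$. The mean of
$\nabla_v^2\log|z|^2$ is a constant multiple of
$$\int\omega_{FS}\wedge\omega_v^{n_v-1}\wedge
\prod_{v'\neq v}\omega_{v'}^{n_{v'}}.$$
On a toroidal compactification of a neat cover, the Fubini-Study form is smooth
and the invariant metrics are good \cite{M}. So the integral is an intersection
number. It does not change if the Fubini-Study metric is replaced by the
invariant metric of $w\lambda$. On the disc above, seen as the upper half
plane, the latter has potential $-w\log y$, with Laplacian $w$. Hence the mean
is $wn_v$.

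Applying Lemma \ref{gap} to the entries of $T$ gives
$wn_v\geq\frac3{16}n_v\cdot\frac12$. \ende

\begin{theorem}\label{ci}
Among the pairs $(D,\G)$ with $n\geq3$ which satisfy (\ref{star}) for some $v$,
only finitely many have $X$ isomorphic to a complete intersection in a
projective space. The same holds for $n\leq2$ if the embedding is required to
be given by automorphic forms.
\end{theorem}

\pf The Picard group of a complete intersection of dimension at least three is
generated by $\cO(1)$, whatever its singularities \cite[XII, 3.7]{SGA}. So in
all cases $\cO_X(1)\sim_\Q w\lambda$ for some rational $w>0$. The homogeneous
coordinate ring of a complete intersection is $\bigoplus H^0(X,\cO(m))$. It is
thus a ring of automorphic forms, generated in weight $w$, and $w\geq3/32$ by
Proposition \ref{weight}. Now apply Theorem \ref{rings}. \ende

\part{Singularities at the boundary}

From now on $\G\bs D$ is not compact. Then $G$ is isotropic over $k$, and
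$s=d$. Let $F$ be a maximal proper rational boundary component and $c$ its
codimension. The maximal boundary components of $D_v$ have codimension $p-1$,
and the list of irreducible domains shows that $n_v\leq p(p-1)/2$. Hence
\begin{equation}\label{codim}
c\geq s(p-1),\qquad n\leq c(c+1)/2.
\end{equation}

\section{Torsion free groups}

The following is a quick consequence of purity, used in the same way as by Kac
and Watanabe for finite groups \cite{KW}.

\begin{proposition}\label{torsion}
If $\G$ is torsion free and $n\geq4$, then $X$ is not a local complete
intersection at any boundary point $x$.
\end{proposition}

\pf Take a non-trivial unipotent $\gamma\in\G$ which fixes pointwise a boundary
component over $x$. Take a normal subgroup $\G'$ of finite index which does not
contain $\gamma$. The Galois cover $X'\to X$ of compactifications is \'etale
outside the boundary, which has codimension at least three by (\ref{codim}).

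On a local complete intersection, \'etale covers extend across closed subsets
of codimension at least three \cite[X, 3.4]{SGA}. So if $X$ were a local
complete intersection at $x$, the cover would be \'etale over $x$. But $\gamma$
fixes a point over $x$. \ende

The bound on $n$ is sharp. For the torsion free group
$\G(2,4,8)\subset Sp(4,\Z)$, the threefold $X$ is a complete intersection of
ten quadrics in $\PP^{13}$ \cite{GS}.

\section{The Cohen-Macaulay property}

\begin{theorem}\label{cm}
If $n\geq200$, then neither $X$ nor any ring of automorphic forms for $\G$ is
Cohen-Macaulay.
\end{theorem}

If $R$ is Cohen-Macaulay, then so are its Veronese subrings, and hence so is
$X$. It is therefore enough to consider $X$. The proof occupies the rest of the
paper.

\subsection{A criterion}

We use the description of the boundary in \cite{AMRT}. The domain $D$ fibres
over $F$, and the fibre over $x\in F$ is a Siegel domain in $V\times U_\C$.
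Here $V$ is a complex vector space, and $U$ is the centre of the unipotent
radical, containing a self-dual cone $\Omega$. Thus $c=\dim_\C V+\dim U$.

Take $x$ very general, so that its stabilizer $\G_x$ fixes $F$ pointwise. This
group acts affinely on $V$, and by isometries on the symmetric space
$\Omega/\R_+$. The second action is cocompact, because $F$ is maximal. The next
lemma is the kind of obstruction used in \cite{Fr,T}.

\begin{lemma}\label{crit}
Suppose that for some $q$ with $1\leq q\leq c-2$ one of the following holds.
\begin{itemize}
\item[i)] $\Omega/\R_+$ has a non-zero parallel $q$-form invariant under
$\G_x$.
\item[ii)] $V$ has a non-zero constant $(0,q)$-form invariant under $\G_x$.
\end{itemize}
Then $X$ is not Cohen-Macaulay at $x$.
\end{lemma}

\pf Let $\G'\subset\G$ be neat and normal of finite index, with
compactification $X'$, and put $\Phi=\G_x/\G'_x$. The projection $D\to F$
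induces a $\Phi$-invariant map from the germ $(X',x)$ to $F$. As $x$ is very
general, its fibre $Y$ is a normal isolated singularity of dimension $c$. The
quotient $Y/\Phi$ is cut out of $(X,x)$ by $\dim F$ equations. So if $X$ is
Cohen-Macaulay, then so is $Y/\Phi$, and $H^{q+1}_x(Y,\cO)^\Phi=0$.

A sufficiently fine $\G$-admissible fan, regular for $\G'$, gives an
equivariant resolution $\tilde Y\to Y$ whose exceptional divisor $E$ has simple
normal crossings. By Grauert-Riemenschneider vanishing,
$H_x^{q+1}(Y,\cO)\cong H^q(\tilde Y,\cO)$ for $1\leq q\leq c-2$. So it suffices
to find a non-zero invariant class in the last group.

In case i) the form is harmonic. It gives a non-zero invariant class on the
compact manifold $\G'_x\bs\Omega/\R_+$, which is the dual complex of $E$. The
cohomology of the dual complex is $W_0H^q(E,\C)$, and this injects into
$H^q(E,\cO_E)$. The injection factors through
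$H^q(E,\C)=H^q(\tilde Y,\C)\to H^q(\tilde Y,\cO)$, which gives the required
class.

For case ii), recall that $\tilde Y$ is the quotient, by a discrete group, of
an open set in a bundle of torus embeddings over an abelian variety
$A=V/\text{lattice}$. The form pulls back from $A$ and descends to a
$\Phi$-invariant $\bar\partial$-closed form on $\tilde Y$. A deepest stratum of
$E$ is a copy of $A$, and on it the Dolbeault class of the form is not zero.
\ende

\subsection{The cases in which any cusp will do}

Let $n\geq200$, so that $c\geq20$ by (\ref{codim}).

Suppose first that $d\geq2$. Then $\Omega=\prod\Omega_v$, and $\G_x$ preserves
the factors. Let $\varphi_v$ be the power of the characteristic function of
$\Omega_v$ which is homogeneous of degree one. For $v\neq v'$ the form
$d\log(\varphi_v/\varphi_{v'})$ satisfies i).

Now let $k=\Q$. We go through the classification of the isotropic groups
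\cite[Chapter 2]{PR}. The exceptional domains are too small to occur.

\medskip\noindent{\em Type} $\bf I_{a,b}$, $2\leq a\leq b$. The group is a
unitary group over a division algebra of degree $\rho$ with imaginary quadratic
centre. Then $F$ is of type $\bf I_{a-\rho,b-\rho}$, and $\Omega$ is the cone
of positive hermitian $\rho\times\rho$ matrices $h$. For $\rho\leq2$, an outer
automorphism of $D$ cannot act trivially on $F$, so $\G_x$ contains none.
\begin{itemize}
\item If $\rho\geq3$, the form ${\rm tr}(h^{-1}dh)^5$ is non-zero and invariant
under all automorphisms of $\Omega$, including transposition. It satisfies i).
\item If $\rho=2$, then $\Omega/\R_+$ is hyperbolic three-space, and $\G_x$
preserves its orientation. The volume form satisfies i).
\item If $\rho=1$, then $V=\C^{a-1}\oplus\C^{b-1}$. The linear parts of $\G_x$
are pairs of scalars $(\zeta,\zeta^{-1})$. So ii) holds with $q=2$.
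\end{itemize}

\noindent{\em Type} $\bf II_m$. The group belongs to a skew-hermitian form over
a definite quaternion algebra. Here $V=\C^2\otimes\C^{m-2}$, and the linear
parts of $\G_x$ lie in $SU(2)$, acting on the first factor. So ii) holds with
$q=2$.

\medskip\noindent{\em Type} $\bf III_g$. Here
$V=\C^\rho\otimes\C^{g-\rho}$, with $\rho=1$ for the split form and $\rho=2$
for the quaternionic forms. The linear parts of $\G_x$ lie in $GL_\rho(\R)$.
They preserve a lattice in $V$, so they have determinant $\pm1$. The conjugate
of the top form of two copies of $\C^\rho$ satisfies ii), with $q=2\rho$.

\medskip
There remain the balls and the domains of type $\bf IV$.

\section{A cusp with a Leech summand}

In the remaining cases $G$ belongs to an $\epsilon$-hermitian space $(W,h)$
over a division algebra $B$. There are three possibilities.
\begin{itemize}
\item[a)] $B=\Q$, $h$ is symmetric of rank $n+2$, and $D$ is of type
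$\bf IV_n$.
\item[b)] $B=K$ is imaginary quadratic, $h$ is hermitian of rank $n+1$, and $D$
is a ball.
\item[c)] $B$ is an indefinite quaternion algebra, $h$ is skew-hermitian of
rank $(n+2)/2$, and $D$ is of type $\bf IV_n$.
\end{itemize}
In a) and b) we take the signature to be $(n,2)$ and $(n,1)$. The component $F$
corresponds to a totally isotropic subspace $I$, of rank two in a) and of rank
one otherwise. The space $I^\perp/I$ is definite, and $\dim V=c-1\geq n-2$. We
fix a maximal order $\cO\subset B$.

\subsection{An invariant lattice}

Let $\G^\circ$ be the group of isometries of $W$ which map into $\G$ and whose
reduced determinant is a root of unity. The kernel of $\G^\circ\to\G$ is
finite, so $\G^\circ$ is arithmetic and preserves some $\cO$-lattice. Choose
$L$ maximal among the invariant lattices with $h(L,L)\subset\cO$.

Let $\ell$ be a prime, and $\fP$ the radical of $\cO_\ell$. If
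$\fP^jL_\ell^\vee\subset L_\ell$ with $j\geq2$, then
$L_\ell+\fP^{j-1}L_\ell^\vee$ is again integral and invariant. So
$\fP L_\ell^\vee\subset L_\ell$ by maximality, and $L_\ell$ has at most two
Jordan components. We fix one which has at least half the rank, and call its
scale $\fa_\ell$. For almost all $\ell$ we have $\fa_\ell=\cO_\ell$.

\begin{lemma}\label{holonomy}
For every choice of $I$, the linear parts of $\G_x$ on $V$ are induced by
isometries of the definite lattice $Q=(L\cap I^\perp)/(L\cap I)$.
\end{lemma}

\pf An element $\gamma\in\G_x$ commensurates $G(\Z)$, so it is represented by a
rational similitude of $W$. As it acts trivially on $F$, it is a central scalar
on $I$, and we normalize this scalar to be $1$. The element preserves the half
line $\Omega\subset U=\R$ and the lattice $\G\cap U$, so its multiplier is $1$.
A power of $\gamma$ is unipotent, so its determinant is a root of unity. Thus
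the representative lies in $\G^\circ$ and preserves $L$. Finally
$V={\rm Hom}_B(I^\perp/I,I)\otimes\R$, with the complex structure given by $x$.
\ende

An orthogonal summand $P$ of $Q$ gives a summand $V(P)$ of $V$. Up to duality
and complex conjugation, $V(P)$ is the standard complex representation of
$\Aut(P)$. As $\Aut(P)$ is finite, these two operations do not affect the
existence of invariants in an exterior power.

\subsection{Splitting off a definite lattice}

Write $\mathbb H(\fa)$ for the $\fa$-modular $\cO_\ell$-lattice of rank two
with a basis of isotropic vectors.

\begin{lemma}\label{hyp}
An $\fa$-modular $\cO_\ell$-lattice $J$ of rank at least seven has
$\mathbb H(\fa)$ as an orthogonal summand.
\end{lemma}

\pf If $\ell$ splits in $K$, a modular lattice is determined by its rank and
scale. If $B_\ell$ is a matrix algebra, Morita equivalence reduces us to case
a) with twice the rank. So let $B_\ell$ be a division algebra.

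Put $\mathfrak t=\{t+\epsilon\bar t\mid t\in\fa\}$. The map
$y\mapsto h(y,y)\bmod\mathfrak t$ is additive, and its kernel $J'$ is a
submodule. Its values lie in a quotient of $\fa^\epsilon/2\fa^\epsilon$, where
$\fa^\epsilon=\{t\in\fa\mid t=\epsilon\bar t\}$. This group is trivial for
$\ell\neq2$. For $\ell=2$ it has order $2$ in a) and b), and order $8$ in c),
where the residue field has four elements. In all cases $J/J'$ has length at
most one. Hence the vectors $y$ with $h(y,J')\neq\fa$ span at most a line
modulo $\fP$.

Anisotropic forms over $B_\ell$ have rank at most four, so $J$ has a primitive
totally isotropic sublattice of rank two. In it we find $y$, and then
$y'\in J'$, such that $h(y,y')$ generates $\fa$. Since
$h(y',y')\in\mathfrak t$, we can make $y'$ isotropic by adding a multiple of
$y$. The span of $y$ and $y'$ is $\mathbb H(\fa)$, and it splits off because it
is $\fa$-modular. \ende

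Let $\Lambda$ be the Leech lattice. Over each $\Z_\ell$ it is a sum of twelve
unimodular hyperbolic planes. We define a definite lattice $P$ as follows.
\begin{itemize}
\item[a)] $P$ is $\Lambda$, scaled by the positive integer which generates all
$\fa_\ell$.
\item[b)] The space $\langle1,1,1,1\rangle$ over $K$ is hyperbolic at every
$\ell$. So it contains a lattice $M$ with
$M_\ell\cong\mathbb H(\fa_\ell)^2$ for all $\ell$. Put
$P=\Lambda\otimes_\Z M$.
\item[c)] Choose a pure quaternion $\xi$ with $\xi^2<0$, such that
$\langle\xi\rangle$ is definite of the same sign as $I^\perp/I$. The space
$\langle\xi\rangle^8$ is hyperbolic at every $\ell$. Let $P$ be a lattice in it
with $P_\ell\cong\mathbb H(\fa_\ell)^4$ for all $\ell$.
\end{itemize}
The rank of $P$ is $24$, $96$ or $8$, and $P_\ell$ is always a sum of copies of
$\mathbb H(\fa_\ell)$.

\begin{lemma}\label{split}
One can choose $I$ such that $P$ is an orthogonal summand of $Q$.
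\end{lemma}

\pf The chosen Jordan component of $L_\ell$ has rank at least $101$ in a) and
b), and at least $50$ in c). This exceeds the rank of $P$ by at least five.
Repeated use of Lemma \ref{hyp} therefore embeds $P_\ell$ in $L_\ell$ as an
orthogonal summand.

The Hasse principle for isotropy holds in all three cases in rank at least
three \cite[Chapters 6 and 10]{Sc}. Representing the vectors of an orthogonal
basis one at a time, we get an isometric embedding $\iota:P_\Q\to W$.

The stabilizer of $\iota$ in $G$ is semisimple and simply connected. By
Kneser's theorem \cite[Theorem 6.4]{PR}, $G(\Q_\ell)$ is therefore transitive
on the isometric embeddings $P\otimes\Q_\ell\to W_\ell$. So the local
embeddings have the form $g_\ell\iota$, and we may take $g_\ell=1$ for almost
all $\ell$. Strong approximation \cite[Theorem 7.12]{PR} gives $g\in G(\Q)$
such that $gg_\ell^{-1}$ preserves $L_\ell$ for every $\ell$.

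Then $L=g\iota(P)\perp L'$. The space $L'_\Q$ has the same Witt index as $W$,
again by the Hasse principle, and we take $I\subset L'_\Q$. \ende

\subsection{The invariant form}

We need some standard facts on $\Lambda$ \cite{CS}. It is indecomposable. It is
perfect, meaning that no non-zero quadratic form vanishes on all its minimal
vectors. Its automorphism group $Co_0$ acts absolutely irreducibly, has no
proper subgroup of index $\leq96$, and consists of elements of determinant $1$.
The invariant alternating forms on $\Lambda$ have been used for a different
purpose by Chenevier and Ta\"\i bi \cite{CT}.

Recall also that a definite lattice is uniquely an orthogonal sum of
indecomposable sublattices. Over $\Z$ this is the theorem of Eichler and
Kneser. In b) and c) it follows by applying that theorem to the definite forms
${\rm Tr}\,h$ and ${\rm Trd}(\xi h)$, which shows that the projections onto
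orthogonal summands commute.

\begin{lemma}\label{form}
$P$ has an indecomposable summand $P_1$ such that $\Aut(P_1)$ fixes a non-zero
vector of $\bigwedge^qV(P_1)$, for some $q$ with $1\leq q\leq96$.
\end{lemma}

\pf In a) take $P_1=P$ and $q=24$. In c) take any indecomposable summand and
the top exterior power. Indeed, every isometry of a skew-hermitian space over a
quaternion division algebra has reduced norm $1$ \cite[Chapter 10]{Sc}.

In b) let $M_1$ be an indecomposable summand of $M$, and put
$P_1=\Lambda\otimes M_1$. The group $Co_0$ permutes the indecomposable summands
of $P_1$. There are at most $96$ of them, so it preserves each. The projections
onto them thus have the form $1\otimes e$, and they decompose $M_1$. Hence
$P_1$ is indecomposable.

As $\Lambda$ has rank at most $43$, a theorem of Kitaoka
\cite[Theorem 7.1.1]{Ki} says that the minimal vectors of $P_1$ are the
products $y\otimes m$ of minimal vectors. Let $g\in\Aut(P_1)$, and let $m$ be
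minimal in $M_1$. The real $2\times2$ minors of the tensor $g(y\otimes m)$ are
quadratic forms in $y$ which vanish on the minimal vectors of $\Lambda$. By
perfection they vanish identically.

So $g(\Lambda_\R\otimes m)$ is a $24$-dimensional space of decomposable
tensors. Since $M_1$ has $\Z$-rank at most $8$, this space is
$\Lambda_\R\otimes m'$ for a minimal vector $m'$. Therefore
$$g(y\otimes m)=\sigma_m(y)\otimes m',\qquad\sigma_m\in Co_0.$$

Let $M_0$ be the $K$-span of the minimal vectors of $M_1$, and let
$m_1,\ldots,m_j$ be a $K$-basis of $M_0$ consisting of minimal vectors. Define
$t\in K$ by
$$m_1'\wedge\cdots\wedge m_j'=t\,m_1\wedge\cdots\wedge m_j.$$
The isometry $g$ preserves $\Lambda\otimes M_0$. As $\det\sigma_{m_i}=1$, its
determinant on this space is $t^{24}$. Now $g$ has finite order, so $t$ is a
root of unity in an imaginary quadratic field, and $t^{24}=1$. The top exterior
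power of $\Lambda\otimes M_0$ gives the required vector, with $q=24j$. \ende

\noindent{\bf End of the proof of Theorem \ref{cm}:} Choose $I$ as in Lemma
\ref{split}. Transport the vector of Lemma \ref{form} to each indecomposable
summand of $Q$ which is isometric to $P_1$. The result does not depend on the
isometries used. Since $\Aut(Q)$ permutes these summands, the sum of the
transported vectors is a non-zero invariant of $\Aut(Q)$ in $\bigwedge^qV$.

By Lemma \ref{holonomy} we obtain a non-zero constant $(0,q)$-form on $V$ which
is invariant under $\G_x$. As $q\leq96\leq c-2$, Lemma \ref{crit} shows that
$X$ is not Cohen-Macaulay. \ende

\end{document}
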